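\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}

\title{Uniqueness and Learning of Selfconfirming Equilibria\\ in Network Games: An Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents repeatedly play a linear--quadratic game on a network $\bZ\ge0$ and see only their own payoffs, which mix a local and a global externality. Each agent splits the two according to a fixed conjectured ratio, as in Battigalli, Panebianco and Pin (2023). We prove that the resulting selfconfirming equilibrium is unique for all ratios and payoff parameters if and only if $\sum_{i,j}z_{ij}h_i^2h_j\le\sum_ih_i^3$ for every $\bh\ge0$. The same condition is necessary and sufficient for damped learning to converge globally to a single limit. Without damping, learning can cycle on every network with spectral radius below one, and we give explicit conditions under which it converges. These results replace two earlier propositions on uniqueness and convergence, which we show to be false as stated.
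\end{abstract}

\section{Introduction}

A user of an online platform knows how much she enjoys it. She rarely knows how much of that comes from her own contacts and how much from the size of the platform. Only the first part affects her optimal activity, so a wrong attribution changes her behavior, and her payoff need never reveal the error.

Battigalli, Panebianco and Pin \cite{BPP}, henceforth BPP, model this by giving each agent a fixed \emph{conjectured ratio} between the two externalities. Their analysis of the general model ends with two statements. Proposition 8 says that, when the Nash equations have a nonnegative solution, the ratios determine a unique selfconfirming equilibrium. Proposition 9 says that learning converges to it when the ratios are small.\footnote{All numbering and all comments refer to the extended version of July 2022, arXiv:1812.11775.} We determine exactly on which networks the ratios always pin down behavior, and we study when learning finds the equilibrium.

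\subsection{Introductory example}

Compare a regular undirected network with a star that has 100 leaves and weight $0.09$ on each link. Scale the first so that both have spectral radius $0.9$. Each game has a unique Nash equilibrium, and best replies converge to it.

Now let agents infer the local externality from their payoffs. On the regular network every profile of ratios yields one selfconfirming equilibrium. On the star some profiles yield both a low-activity and a high-activity equilibrium. The reason is that an agent's payoff is more informative about her neighbors when she is more active. If her neighbors are more valuable than she thinks, activity raises her estimate, which raises her activity. The spectral radius does not measure this second feedback.

\subsection{Preview of the model and results}

The right measure is the \textbf{cubic radius}
\begin{equation}\label{eq:nu}
\nu(\bZ):=\max_{\bh\ge0,\ \bh\ne0}\ \frac{\sum_{i,j}z_{ij}h_i^2h_j}{\sum_ih_i^3}.
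\end{equation}
Our main result, Theorem \ref{th:main}, shows that $\nu(\bZ)\le1$ is equivalent to uniqueness for all parameters. It is also equivalent to global convergence to a single limit when agents revise their conjectures gradually. No bound on the ratios is needed. Among connected undirected networks, the cubic and the spectral radius agree only on the regular ones (Proposition \ref{pr:nu}).

In BPP's own learning rule agents revise fully in every period. One would like Theorem \ref{th:main} to cover this rule, but it cannot: the rule oscillates for some parameters on every network with spectral radius below one (Proposition \ref{pr:cycle}). Theorem \ref{th:undamped} gives conditions under which it does converge. This settles BPP's Proposition 9 under each of their two alternative assumptions on the network. For networks with bounded values it is true, and it holds for a larger range of ratios. For symmetrizable networks it is false. We also find the exact bounds on link weights for BPP's result with only local externalities (Proposition \ref{pr:local}).

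Section \ref{sec:lit} discusses the literature and Section \ref{sec:frame} sets up the model. Section \ref{sec:local} treats local externalities, Section \ref{sec:global} adds global ones, and Section \ref{sec:concl} concludes. Appendix \ref{app:lemmas} contains three lemmas and Appendix \ref{app:proofs} the remaining proofs.

\section{Related literature}\label{sec:lit}

The payoffs are those of \cite{BCZ}, and the solution concept is in the tradition of \cite{FL}. The feedback structure, the conjectured ratios and the undamped rule are due to BPP. We know of no later work on uniqueness or convergence in their model. Uniqueness and stability of \emph{Nash} equilibria are studied in \cite{BBD,BKD,BKS,PO}. Zhu and Han \cite{ZH} study Berk--Nash equilibria of misspecified linear--quadratic network games. Their agents observe a noisy signal of the local aggregate, so there is no global confound, and they obtain linear equilibrium systems.

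Our equilibrium equations are quadratic. Up to a constant term, they are the steady-state equations of a cooperative Lotka--Volterra system with dispersal. For such systems Faria \cite[Theorem 4.2]{Faria} proves uniqueness under an M-matrix condition together with a sign condition at an equilibrium $\ba$, which here would read $\ba\gg\bZ\ba$. Her Example 3.1 shows that the M-matrix condition alone does not exclude coexisting steady states. Our condition involves only the network and is necessary as well as sufficient.

Three of our tools are borrowed. Lemma \ref{le:comp} divides each equation by the unknown and symmetrizes, as in the Picone-type argument of \cite{BO}; see \cite{FRLG} for the use of Picone identities in symbiotic Lotka--Volterra systems. Monotone iteration is standard in games with complementarities \cite{MR}. Trapping orbits in nested boxes is standard for rational difference equations \cite{KL}. The number \eqref{eq:nu} is the largest H-eigenvalue of a symmetric tensor in the sense of \cite{Qi}, although we use no tensor theory.

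\section{Framework}\label{sec:frame}

\subsection{Network games}

The agents are $I=\{1,\dots,n\}$, with $n\ge2$. The network is a matrix $\bZ$ with zero diagonal, spectral radius $\rho(\bZ)$ and row sums $r_i=\sum_jz_{ij}$. Agent $i$ chooses $a_i\in[0,\bar a_i]$ and receives
\[
\alpha_ia_i-\tfrac12a_i^2+a_ix_i(\ba)+y_i(\ba),\qquad
x_i(\ba)=\sum_{j\ne i}z_{ij}a_j,\quad y_i(\ba)=\gamma\sum_{j\ne i}a_j,
\]
where $0<\alpha_i<\bar a_i$ and $\gamma\ge0$. We call $x_i$ the local and $y_i$ the global externality. We write $\ba\ll\ba'$ for strict inequality in every coordinate, and $\wedge$ for the coordinatewise minimum.

\subsection{Selfconfirming equilibrium}

Agent $i$ holds a conjecture $(\hat x_i,\hat y_i)$ and observes only her payoff. A \textbf{selfconfirming equilibrium} (SCE) is a profile of actions and conjectures such that, for each $i$,
\[
a_i=\min\{\bar a_i,\max\{0,\alpha_i+\hat x_i\}\}
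\quad\text{and}\quad
a_i\hat x_i+\hat y_i=a_ix_i(\ba)+y_i(\ba).
\]
BPP keep conjectures in compact intervals. We take these large enough not to bind.

\section{Local externalities}\label{sec:local}

In this section only, $\gamma=0$ and $\hat y_i=0$, links may have either sign, $\alpha_i=\alpha$, and actions have no upper bound. An active agent infers $x_i$ from her payoff and adopts it as her next conjecture. An inactive agent learns nothing and stays inactive. As BPP show, the SCE action profiles with set of active agents $J$ are the strictly positive solutions of $\ba_J=\alpha\one+\bZ_J\ba_J$, where $\bZ_J$ is the principal submatrix on $J$. Such a profile is \emph{locally stable} if, for some supporting conjectures, all paths from nearby conjectures converge to it.

\begin{proposition}\label{pr:local}
Fix $p,q\ge0$. The following are equivalent.
\begin{enumerate}
\item For every $\bZ$ with entries in $[-q,p]$, each $J\subseteq I$ is the active set of exactly one SCE action profile, and this profile is locally stable.
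\item $(n-1)p<1$ and $(n-2)p+(n-1)q<1$.
\end{enumerate}
In this case every learning path converges to one of these $2^n$ profiles.
\end{proposition}

BPP's Propositions 2 and 4 assert this property whenever $|z_{ij}|<1/n$. For links of one sign the exact bound is the larger number $1/(n-1)$. For links of mixed signs it is $1/(2n-3)$, so their assertion fails for $n\ge4$.

\section{Local and global externalities}\label{sec:global}

From now on $\bZ\ge0$, $\gamma>0$, and the bounds $\bar a_i$ are finite. Agent $i$ has a \textbf{conjectured ratio} $c_i>0$, meaning that $\hat x_i=c_i\hat y_i\ge0$. Put $b_i=1/c_i$. Actions then lie in the box $\mathbf B=\prod_i[\alpha_i,\bar a_i]$. After $\ba$ is played, exactly one conjecture with ratio $c_i$ explains the payoff of $i$. Its local part is $T_i(\ba)-\alpha_i$, where
\begin{equation}\label{eq:T}
T_i(\ba):=\alpha_i+\frac{a_ix_i(\ba)+y_i(\ba)}{a_i+b_i}.
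\end{equation}
The fraction is an average of $x_i(\ba)$ and $c_iy_i(\ba)$, with weights proportional to $a_i$ and $b_i$. The SCE action profiles with ratios $\bc$ are the solutions in $\mathbf B$ of $\ba=\bar\ba\wedge T(\ba)$. We call them \textbf{$\bc$-equilibria}. BPP call the ratios \textbf{admissible} if $c_i\gamma\le r_i$ for all $i$. We impose this only where stated.

If $\rho(\bZ)<1$, put
\begin{equation}\label{eq:M}
\bv=(\mathbf I-\bZ)^{-1}\one\gg0,\qquad M=\max_i\Big(\alpha_i+\gamma\sum_{j\ne i}v_j/v_i\Big).
\end{equation}
We call the bounds \textbf{slack} if $\bar\ba\gg M\bv$. Slack bounds bind at no $\bc$-equilibrium, whatever $\bc$ is (Lemma \ref{le:exist}).

\subsection{Uniqueness and damped learning}

Let $w_{i,t}=\alpha_i+\hat x_{i,t}\ge\alpha_i$ be the conjectured marginal return of agent $i$ in period $t$, so that $\ba_t=\bar\ba\wedge\bw_t$. A cautious agent moves $w_{i,t}$ only part of the way to $T_i(\ba_t)$. She can compute this target from her own action and payoff.

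\begin{definition}\label{de:damped}
A path is \textbf{damped} if each agent $i$ uses weights $\eta_{i,t}\in[0,1]$ with $\sum_t\eta_{i,t}=\infty$ in one of the following rules.
\begin{itemize}
\item[(G)] $w_{i,t+1}=w_{i,t}^{1-\eta_{i,t}}\,T_i(\ba_t)^{\eta_{i,t}}$, with $\eta_{i,t}\le1/2$.
\item[(A)] $w_{i,t+1}=(1-\eta_{i,t})w_{i,t}+\eta_{i,t}T_i(\ba_t)$, with $\eta_{i,t}\le1/(1+\Lambda_i)$ for all large $t$, where $\Lambda_i=y_i(\bar\ba)/(\alpha_i+b_i)^2$.
\end{itemize}
\end{definition}

Rule (G) with weight $1/2$ takes the geometric mean of the old and the new estimate. Rule (A) with weights $1/(t+1)$ averages all past estimates, as in fictitious play. Neither requires knowledge of the network. Weights may be zero, so agents may revise at different dates.

\begin{theorem}\label{th:main}
For a network $\bZ\ge0$ the following are equivalent.
\begin{enumerate}
\item $\nu(\bZ)\le1$.
\item For all $\boldsymbol\alpha,\gamma,\bc,\bar\ba$ there is exactly one $\bc$-equilibrium.
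\item For all $\boldsymbol\alpha,\gamma,\bc,\bar\ba$, the actions along all damped paths converge to one and the same profile.
\end{enumerate}
That profile is the $\bc$-equilibrium. If $\nu(\bZ)>1$, statements 2 and 3 fail already for some common $\alpha$, some $\gamma$ and $\bc$, and every sufficiently large common bound $\bar a$.
\end{theorem}

In particular, if $\rho(\bZ)<1<\nu(\bZ)$, there can be several interior equilibria. Below the threshold we recover the conclusion of BPP's Proposition 8, for all positive ratios and with an explicit range.

\begin{corollary}\label{co:homeo}
Let $\nu(\bZ)\le1$ and $\rho(\bZ)<1$, and let the bounds be slack. The equilibrium map $\bc\mapsto\ba^*(\bc)$ is a homeomorphism from $(0,\infty)^n$ onto
\[
\mathcal A=\{\ba\gg\boldsymbol\alpha:\ y_i(\ba)+a_i\big(\alpha_i+x_i(\ba)-a_i\big)>0\text{ for all }i\}.
\]
If $\bc\le\bc'$ and $\bc\ne\bc'$, then $\ba^*(\bc)\ll\ba^*(\bc')$.
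\end{corollary}

The condition $\nu(\bZ)\le1$ is easy to check. Substituting $\pi_i=h_i^3$ shows that $\nu(\bZ)$ is the maximum of the concave function $\sum z_{ij}\pi_i^{2/3}\pi_j^{1/3}$ on the unit simplex. The next result compares it with familiar quantities.

\begin{proposition}\label{pr:nu}
\begin{enumerate}
\item $\rho(\bZ)\le\nu(\bZ)\le\max_i\frac13\big(2\sum_jz_{ij}+\sum_jz_{ji}\big)$.
\item Let $\bZ_0\ge0$ be symmetric and irreducible. Then $\nu(\bZ_0)=\rho(\bZ_0)$ if and only if all its row sums are equal. If they are not, then for every $\lambda<1/\rho(\bZ_0)$ close enough to $1/\rho(\bZ_0)$, the network $\lambda\bZ_0$ has several interior $\bc$-equilibria for some parameters with a common $\alpha$ and admissible ratios.
\end{enumerate}
\end{proposition}

So BPP's Proposition 8 fails on every connected irregular undirected graph, for a suitable link weight. The gap between the two radii can be arbitrarily large. A star with $k$ leaves and link weight $\lambda$ has $\rho=\lambda\sqrt k$. Taking $h=(2k)^{1/3}$ at the center and $h=1$ at the leaves gives $\nu\ge\lambda(2k)^{2/3}/3$. This exceeds $1$ in the introductory example.

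\subsection{Learning without damping}

BPP study the \textbf{undamped} rule
\begin{equation}\label{eq:rule}
\ba_{t+1}=\bar\ba\wedge T(\ba_t),\qquad\ba_0\in\mathbf B.
\end{equation}
They assume a common $\alpha$ and one of two conditions on the network. Either it has \emph{bounded values}, $z_{ij}<1/n$, or it is \emph{symmetrizable--limited}: $\bZ=\mathbf W\bZ_0$ with $\mathbf W$ positive diagonal, $\bZ_0$ symmetric, and $\rho(\bZ)<1$. Their Proposition 9 asserts convergence to a unique equilibrium if
\begin{equation}\label{eq:BPP}
0<c_i\gamma(n-1)<r_i<2\quad\text{for all }i.
\end{equation}

\begin{example}\label{ex:five}
Let $\bZ_0$ be the $0$--$1$ adjacency matrix of a line with five agents, and let $\bZ=\mathbf W\bZ_0$ with $\mathbf W=\operatorname{diag}(1.6,\,0.55,\,0.02,\,0.55,\,1.6)$. The row sums are $(1.6,\,1.1,\,0.04,\,1.1,\,1.6)$. The Perron vector is invariant under reflection of the line, which gives $\rho(\bZ)^2=0.55\,(1.6+0.04)=0.902$. So $\bZ$ is symmetrizable--limited.

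For $\bh=(40,30,1,30,40)$ we have $\bZ\bh=(48,\,22.55,\,1.2,\,22.55,\,48)$, and
\[
\sum_ih_i^2\big(x_i(\bh)-h_i\big)=25600-13410+0.2>0.
\]
By Lemma \ref{le:mult} there are two interior equilibria for parameters with $4c_i\gamma$ arbitrarily close to $4h_i/\sum_{j\ne i}h_j$. For $i=1,2,3$ these numbers are $160/101<1.6$, $120/111<1.1$ and $4/140<0.04$. Hence \eqref{eq:BPP} holds, yet \eqref{eq:rule} has two interior rest points.
\end{example}

Uniqueness is not the only obstacle. An agent who overrates the local externality reads a given global benefit as better news when she is less active. This can make her overshoot.

\begin{proposition}\label{pr:cycle}
For every $\bZ\ge0$ with $\rho(\bZ)<1$ and every sufficiently large common bound $\bar a$, there are $\gamma$, $\bc$ and a common $\alpha$ for which some undamped path does not converge.
\end{proposition}

Convergence of \eqref{eq:rule} therefore requires a restriction on the parameters.

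\begin{theorem}\label{th:undamped}
Let $\alpha_i=\alpha$ for all $i$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $z_{ij}\le\frac1{n-1}$ and $c_i\gamma(n-1)\le1$ for all $i,j$;
\item[(b)] $r_i\le\frac34$ and $c_i\gamma(n-1)\le\frac34$ for all $i$.
\end{itemize}
Then there is exactly one $\bc$-equilibrium, and every undamped path converges to it.
\end{theorem}

Bounded values and \eqref{eq:BPP} together imply (a). Condition (a) is weaker, since it does not tie an agent's ratio to her row sum. For example, an isolated agent may believe that she is linked to everybody. Condition (b) allows sparse networks, with no restriction on column sums. The next three examples show how far these hypotheses can be relaxed.

\begin{example}[The ratio bound in (a) is optimal for $n=2$]
Let $z_{12}=z_{21}=z\in[0,1)$, $c_1=c_2=1$, $\gamma>1$ and $\alpha=\gamma-1$. The two equations in $T(p,q)=(q,p)$ both reduce to $(1-z)pq=\alpha(p+q+1)$. Each $p>\alpha/(1-z)$ gives a solution $q>\alpha$, and $q\ne p$ for all but one $p$. For large bounds these are cycles of period two. So the constant $1$ cannot be replaced by any larger number.
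\end{example}

\begin{example}[Admissible ratios are not enough in (a)]
Let $n=4k$, with $3k$ agents in group 1 and $k$ agents in group 2. Each member of group $g$ has ratio $1/b_g$ and spreads total weight $r_g$ evenly over the other group. Let $\gamma=24/n$ and $\bar a>30$. The group actions alternate between $(27,20)$ and $(23,30)$ if
\begin{align*}
(23-\alpha)(27+b_1)&=540r_1+606-27\gamma,&(27-\alpha)(23+b_1)&=690r_1+594-23\gamma,\\
(30-\alpha)(20+b_2)&=540r_2+606-20\gamma,&(20-\alpha)(30+b_2)&=690r_2+594-30\gamma.
\end{align*}
At $\alpha=\gamma=0$ this linear system is nonsingular, with solution
\[
(b_1,r_1,b_2,r_2)=\big(\tfrac{141}{43},\tfrac{36}{215},\tfrac{41}{55},\tfrac1{33}\big).
\]
It has a nearby solution for small $\alpha>0$ and large $n$. Since $r_1<1/4$ and $r_2<3/4$, the network has bounded values, so $\nu(\bZ)<1$ and the equilibrium is unique. The ratios are admissible for large $n$, because $\gamma/b_g\to0$. Still, the undamped path cycles.
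\end{example}

\begin{example}[The constant in (b) cannot reach $1$]\label{ex:one}
Let $r<1$, $\alpha=1$, $\gamma=2/(n-1)$ and $\bar a>23$. Agents 1 and 2 put weight $r$ on each other and have $b_i=2/r^2$. Every other agent puts weight $r/2$ on each of them and has $b_i=15$. For $r>2/15$ we have $c_i\gamma(n-1)<r_i=r$ for all $i$.

Suppose the first two agents play $p$ and the others play $q$. As $r\to1$ and $n\to\infty$, the quantities $E_i$ defined in \eqref{eq:E} below tend, for the two groups, to
\[
p-2-2q\qquad\text{and}\qquad(q-1)(q+15)-pq-2q.
\]
These equal $(1,5)$ at $(p,q)=(11,4)$ and $(-1,-15)$ at $(p,q)=(23,11)$. By Lemma \ref{le:exist}, for $r$ near $1$ and $n$ large, there is one equilibrium below the first profile and another above the second.
\end{example}

\section{Conclusion}\label{sec:concl}

When agents must infer a local externality from a payoff that also contains a global one, the cubic radius takes the place of the spectral radius. It is the exact threshold for the ratios to determine behavior, and for damped learning to be independent of initial conjectures. Above it, a platform that controls how connected its users feel may still be unable to predict their activity.

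For the undamped rule our conditions are sufficient, and we do not have an exact characterization. We know only that the best constant in Theorem \ref{th:undamped}(b) lies in $[3/4,1)$. We do not know whether the bound on $z_{ij}$ in (a) can be weakened to row and column sums at most one. We also do not claim that the weight $1/2$ in rule (G) is optimal.

\appendix

\section{Subsolutions and supersolutions}\label{app:lemmas}

Define
\begin{equation}\label{eq:E}
E_i(\ba):=(a_i-\alpha_i)(a_i+b_i)-a_ix_i(\ba)-y_i(\ba)=(a_i+b_i)\big(a_i-T_i(\ba)\big).
\end{equation}
A profile $\ba\in\mathbf B$ is a \textbf{subsolution} if $E_i(\ba)\le0$ for all $i$. It is a \textbf{supersolution} if $E_i(\ba)\ge0$ whenever $a_i<\bar a_i$. The $\bc$-equilibria are the profiles that are both.

\begin{lemma}\label{le:exist}
There is a $\bc$-equilibrium above every subsolution and one below every supersolution. In particular, one exists. If $\rho(\bZ)<1$, every $\ba\ge\boldsymbol\alpha$ with $E(\ba)\le0$ satisfies $\ba\le M\bv$, with $M$ and $\bv$ as in \eqref{eq:M}.
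\end{lemma}

\begin{proof}
The quadratic $s\mapsto(s-\alpha_i)(s+b_i)-sx_i(\ba)-y_i(\ba)$ is negative at $0$ and at $\alpha_i$. So it has one positive root $\Phi_i(\ba)>\alpha_i$, and $E_i(\ba)$ has the sign of $a_i-\Phi_i(\ba)$. The root is continuous and strictly increasing in $x_i$, $y_i$ and $c_i$.

Thus $\Psi=\bar\ba\wedge\Phi$ is a continuous nondecreasing self-map of $\mathbf B$. Subsolutions are characterized by $\ba\le\Psi(\ba)$ and supersolutions by $\ba\ge\Psi(\ba)$. Iterating $\Psi$ from either gives a monotone sequence whose limit is an equilibrium. The profile $\boldsymbol\alpha$ is a subsolution.

For the bound, $E_i(\ba)\le0$ and $a_i\ge\alpha_i$ give $a_i-x_i(\ba)\le\alpha_i+y_i(\ba)/a_i$. Let $i$ attain $\mu=\max_ja_j/v_j$. The left side is at least $\mu(v_i-(\bZ\bv)_i)=\mu$, and the right side is at most $M$.
\end{proof}

\begin{lemma}\label{le:comp}
Let $\nu(\bZ)\le1$. If $\ba$ is a supersolution and $\ba'$ is a subsolution, then $\ba'\le\ba$.
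\end{lemma}

\begin{proof}
Put $d_i=(a_i'-a_i)_+$ and $\tau_i=a_i'/a_i$. If $d_i>0$, then $a_i<\bar a_i$, so $E_i(\ba')\le0\le E_i(\ba)$. Moreover,
\[
\frac{E_i(\ba)}{a_i}=a_i-x_i(\ba)+b_i-\alpha_i-\frac{\alpha_ib_i}{a_i}-\gamma\sum_{j\ne i}\frac{a_j}{a_i}.
\]
Therefore
\[
0\ \ge\ \sum_id_i^2\Big(\frac{E_i(\ba')}{a_i'}-\frac{E_i(\ba)}{a_i}\Big)=S_1+S_2+\gamma S_3,
\]
where
\begin{gather*}
S_1=\sum_id_i^3-\sum_{i,j}z_{ij}d_i^2(a_j'-a_j),\qquad
S_2=\sum_i\frac{\alpha_ib_id_i^3}{a_ia_i'},\\
S_3=\sum_i\sum_{j\ne i}d_i^2\Big(\frac{a_j}{a_i}-\frac{a_j'}{a_i'}\Big).
\end{gather*}
Since $a_j'-a_j\le d_j$ and $\nu(\bZ)\le1$, we have $S_1\ge0$. The function $\psi(\tau)=(\tau-1)_+^2/\tau$ is nondecreasing on $(0,\infty)$, and $d_i^2=a_i^2(\tau_i-1)_+^2$. Hence
\[
S_3=\sum_i\sum_{j\ne i}a_ia_j\psi(\tau_i)(\tau_i-\tau_j)
=\sum_{i<j}a_ia_j\big(\psi(\tau_i)-\psi(\tau_j)\big)(\tau_i-\tau_j)\ge0.
\]
It follows that $S_2\le0$, which forces $d_i=0$ for all $i$.
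\end{proof}

\begin{lemma}\label{le:mult}
Suppose $\bh\gg0$ satisfies $Q(\bh):=\sum_ih_i^2\big(x_i(\bh)-h_i\big)>0$, and put $H=\sum_ih_i$. There are $\gamma$, $\bc$ and a common $\alpha$, with each $c_i\gamma$ arbitrarily close to $h_i/(H-h_i)$, such that the game has at least two $\bc$-equilibria for every common bound $\bar a>\max_ih_i$.
\end{lemma}

\begin{proof}
Put $e_i=x_i(\bh)-h_i$ and
\[
b_i=\gamma\,\frac{H-h_i}{h_i}+e_i,\qquad u_i=\frac1{b_i+\gamma}=\frac{h_i}{\gamma H+e_ih_i}.
\]
As $\gamma\to\infty$, each $b_i$ becomes positive, $c_i\gamma\to h_i/(H-h_i)$, and
\[
\gamma\sum_iu_i=1-\frac{Q(\bh)}{\gamma H^2}+O(\gamma^{-2}).
\]
Fix $\gamma$ so large that this sum is below $1$. If we set $\alpha=0$ in \eqref{eq:E}, then as $\delta\to0$,
\[
E_i(\delta\mathbf u)=\delta\Big(b_iu_i-\gamma\sum_{j\ne i}u_j\Big)+O(\delta^2)
=\delta\Big(1-\gamma\sum_ju_j\Big)+O(\delta^2).
\]
Fix $\delta>0$ so small that these numbers are positive and $\delta\mathbf u\ll\bh$. Then fix $\alpha\in(0,\min_i\delta u_i)$ so small that they remain positive. Now $\delta\mathbf u$ is a supersolution.

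The choice of $b_i$ gives $E_i(\bh)=-\alpha(h_i+b_i)<0$, so $\bh$ is a subsolution. By Lemma \ref{le:exist} there is an equilibrium below $\delta\mathbf u$ and another above $\bh$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection*{Proposition \ref{pr:local}}

Assume statement 2. Then $(n-1)\max\{p,q\}<1$, so each $\bZ_J$ is a contraction in the maximum norm. For nonempty $J$ and $\theta\in[0,1]$, the equation $\ba=\alpha\one+\theta\bZ_J\ba$ has a unique solution. It is continuous in $\theta$ and strictly positive at $\theta=0$.

Suppose some coordinate vanishes, and take the first $\theta$ at which this happens. Let $\mu$ be the largest coordinate there; it is positive because $\alpha>0$. The equations of the largest and of the vanishing coordinate give $\mu\le\alpha+(n-2)p\mu$ and $\alpha\le(n-1)q\mu$. Together they contradict statement 2. So the solution at $\theta=1$ is strictly positive.

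Support this profile with conjectures strictly below $-\alpha$ for agents outside $J$. After a small perturbation they stay inactive, while the contraction keeps the others active and brings them back. This proves local stability. Along any path the active set can only shrink, so it is eventually constant, and the contraction then gives convergence.

Conversely, if $(n-1)p\ge1$, give every link weight $p$. Summing the equations shows that there is no positive solution for $J=I$. If $(n-1)p<1\le(n-2)p+(n-1)q$, let agents $1,\dots,n-1$ put weight $p$ on each other and $0$ on agent $n$. Let agent $n$ put weight $-q$ on each of them. The only solution for $J=I$ has
\[
a_n=\alpha\,\frac{1-(n-2)p-(n-1)q}{1-(n-2)p}\le0.\tag*{$\blacksquare$}
\]

\subsection*{Theorem \ref{th:main}}

Lemmas \ref{le:exist} and \ref{le:comp} show that statement 1 implies statement 2.

If $\nu(\bZ)>1$, then by continuity $Q(\bh)>0$ for some $\bh\gg0$, and Lemma \ref{le:mult} gives two equilibria. Each equilibrium $\ba$ generates the constant damped path $\bw_t=T(\ba)$. So statements 2 and 3 both fail, with parameters of the kind claimed.

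It remains to show that statement 1 implies statement 3. For $\bw\ge\boldsymbol\alpha$ put $\tilde T(\bw)=T(\bar\ba\wedge\bw)$. This map is continuous and bounded, and $\tilde T_i$ is nondecreasing in $w_j$ for $j\ne i$.

\emph{Step 1: for large $t$, the update of $w_i$ is nondecreasing in all coordinates.} Only the own coordinate needs checking. The product
\[
a_iT_i(\ba)=\alpha_ia_i+(a_ix_i+y_i)\frac{a_i}{a_i+b_i}
\]
increases in $a_i$, so $w_i\tilde T_i(\bw)$ increases in $w_i$. Rule (G) equals $w_i^{1-2\eta}(w_i\tilde T_i)^\eta$, which is nondecreasing for $\eta\le1/2$. For rule (A), use
\[
\frac{\partial T_i}{\partial a_i}=\frac{b_ix_i-y_i}{(a_i+b_i)^2}\ge-\Lambda_i\quad\text{on }\mathbf B,
\]
together with $1-\eta-\eta\Lambda_i\ge0$.

\emph{Step 2: the limits of a path.} A damped path is bounded. Let $\bU$ and $\bL$ be the coordinatewise upper and lower limits of $\bw_t$. We claim that $\bU\le\tilde T(\bU)$.

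Suppose $U_i>\tilde T_i(\bU)$. By continuity there is $\varepsilon\in(0,U_i-\alpha_i)$ such that
\[
\tilde T_i(s,\bU_{-i}+\varepsilon\one)\le s-\varepsilon\quad\text{whenever }|s-U_i|\le\varepsilon.
\]
Consider only dates so late that $\bw_t\le\bU+\varepsilon\one$ and Step 1 applies. While $w_{i,t}\ge U_i-\varepsilon$, we have $\tilde T_i(\bw_t)\le w_{i,t}-\varepsilon$. Hence $w_{i,t}$ under (A), or $\log w_{i,t}$ under (G), falls by at least a fixed positive multiple of $\eta_{i,t}$. The weights have infinite sum, so eventually $w_{i,t}\le U_i-\varepsilon$.

Once this holds, Step 1 bounds $w_{i,t+1}$ by the update at $(U_i-\varepsilon,\bU_{-i}+\varepsilon\one)$, which is at most $U_i-\varepsilon$. So $w_{i,t}\le U_i-\varepsilon$ from then on, contradicting the definition of $U_i$.

The same argument with the inequalities reversed, and with $\bL-\varepsilon\one$ truncated below at $\boldsymbol\alpha$, gives $\bL\ge\tilde T(\bL)$.

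\emph{Step 3: comparison.} By Step 2, $\bar\ba\wedge\bU$ is a subsolution and $\bar\ba\wedge\bL$ is a supersolution. Lemma \ref{le:comp} gives $\bar\ba\wedge\bU\le\bar\ba\wedge\bL$, so the two are equal. Thus $\ba_t$ converges, and its limit is the unique equilibrium. \hfill$\blacksquare$

\subsection*{Corollary \ref{co:homeo}}

By Lemma \ref{le:exist} the bounds do not bind, so the equilibrium solves $E(\ba)=0$ and satisfies $\ba\gg\boldsymbol\alpha$. The equation $E_i(\ba)=0$ can be written as
\[
b_i(a_i-\alpha_i)=y_i(\ba)+a_i\big(\alpha_i+x_i(\ba)-a_i\big).
\]
Hence $\ba^*(\bc)\in\mathcal A$. Conversely, each $\ba\in\mathcal A$ solves these equations for exactly one $\bc\gg0$, which depends continuously on $\ba$. By Lemma \ref{le:exist} such an $\ba$ lies in $\mathbf B$, so it equals $\ba^*(\bc)$. The map $\ba^*$ has a closed graph and takes values in a compact set, so it is continuous.

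If $\bc\le\bc'$, then $\ba^*(\bc)$ is a subsolution for $\bc'$, and Lemma \ref{le:comp} gives $\ba^*(\bc)\le\ba^*(\bc')$. If $c_i<c_i'$, the root $\Phi_i$ rises strictly, and so does $a_i^*$. This strictly raises $y_j$, and hence $a_j^*$, for every $j\ne i$. \hfill$\blacksquare$

\subsection*{Proposition \ref{pr:nu}}

For the lower bound, insert a nonnegative Perron vector in \eqref{eq:nu}. For the upper bound, use $h_i^2h_j\le(2h_i^3+h_j^3)/3$.

For part 2, normalize $\rho(\bZ_0)=1$ and compute $Q$ and $r_i$ for $\bZ_0$. If the row sums are equal, part 1 gives $\nu(\bZ_0)=1$. Otherwise $n\ge3$, and the Perron vector $\mathbf g\gg0$ is not constant. We have $Q(\mathbf g)=0$ and, by symmetry of $\bZ_0$,
\[
\nabla Q(\mathbf g)=\bZ_0\mathbf g^{(2)}-\mathbf g^{(2)},\qquad\text{where }\mathbf g^{(2)}=(g_i^2)_{i\in I}.
\]
If this gradient vanished, $\mathbf g^{(2)}$ would be a Perron vector, hence proportional to $\mathbf g$, and $\mathbf g$ would be constant. So there are vectors $\bh$ arbitrarily close to $\mathbf g$ with $Q(\bh)>0$. In particular $\nu(\bZ_0)>1$.

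Moreover,
\[
g_i=(\bZ_0\mathbf g)_i\le r_i\max_{j\ne i}g_j<r_i\sum_{j\ne i}g_j.
\]
We may therefore fix $\bh\gg0$ with $Q(\bh)>0$ and $h_i/(H-h_i)<r_i$ for all $i$. These strict inequalities persist for $\lambda\bZ_0$ when $\lambda<1$ is close to $1$. Apply Lemma \ref{le:mult} with slack bounds. \hfill$\blacksquare$

\subsection*{Proposition \ref{pr:cycle}}

Let $\gamma=1$. Since $z_{12}z_{21}\le\rho(\bZ)^2<1$, the numbers $\sigma_1=z_{12}+1/\bar a$ and $\sigma_2=z_{21}+1/\bar a$ satisfy $\sigma_1\sigma_2<1$ for large $\bar a$. Put $C=1+2(\max_ir_i+n/\bar a)$, and let $K_1,K_2\ge1$ solve
\[
K_1=\sigma_1K_2+C,\qquad K_2=\sigma_2K_1+C.
\]
Choose $\alpha$ with $(K_i+1)\alpha<\min\{1,\bar a\}$ for $i=1,2$. Set $b_1=b_2=\alpha$. For $j\ge3$ take $b_j$ so large that $T_j\le2\alpha$ on $\mathbf B$. Let
\[
D_1=\{\ba\in\mathbf B:\ a_1\le K_1\alpha,\ a_2=\bar a,\ a_j\le2\alpha\text{ for }j\ge3\},
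\]
and define $D_2$ by exchanging the indices 1 and 2. These sets are nonempty, compact and disjoint. On $D_1$,
\[
T_1(\ba)\ge\frac{\bar a}{(K_1+1)\alpha}>\bar a,\qquad
T_2(\ba)\le\alpha+x_2(\ba)+\frac{y_2(\ba)}{\bar a}\le(\sigma_2K_1+C)\alpha=K_2\alpha.
\]
So \eqref{eq:rule} maps $D_1$ into $D_2$, and likewise $D_2$ into $D_1$. \hfill$\blacksquare$

\subsection*{Theorem \ref{th:undamped}}

Put $G=\gamma(n-1)$ and $m_i(\ba)=\frac1{n-1}\sum_{j\ne i}a_j$, so that $y_i=Gm_i$. In both cases $r_i\le1$ and $b_i\ge G$.

\emph{Nested boxes.} Let $\mathbf B_0=\mathbf B$, and let $\mathbf B_{t+1}$ be the smallest box containing the image of $\mathbf B_t$ under \eqref{eq:rule}. These boxes are nested. The box $\mathbf B_t$ contains every equilibrium and the date-$t$ profile of every path. Let $[\bL,\bU]$ be their intersection. Since $T_j$ is continuous and nondecreasing in the actions of the others,
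\begin{equation}\label{eq:box}
L_j=\bar a_j\wedge\min_{L_j\le s\le U_j}T_j(s,\bL_{-j}),\qquad
U_j=\bar a_j\wedge\max_{L_j\le s\le U_j}T_j(s,\bU_{-j}).
\end{equation}
In particular $\bL\le T(\bL)$. It suffices to prove that $\bL=\bU$.

Suppose $\Delta=\max_j(U_j-L_j)>0$, attained at $i$. Write $p=L_i$, $r=r_i$, $b=b_i$, and let $x,y,m$ be the values of $x_i,y_i,m_i$ at $\bL$. Put $f(s)=(sx+y)/(s+b)$ and $\xi=p-\alpha$. Since $p<\bar a_i$, equation \eqref{eq:box} gives $\xi=f(s')$, where $s'$ minimizes $f$ on $[L_i,U_i]$. It also gives $U_i\le T_i(s,\bU_{-i})$ for some $s\in[L_i,U_i]$. Now
\[
T_i(s,\bU_{-i})-\alpha-f(s)\le\frac{(sr+G)\Delta}{s+b},\qquad
f(s)-f(s')=\frac{(s-s')(x-\xi)}{s+b}.
\]
Adding these yields $\Delta\le\Delta\,(sr+G+|x-\xi|)/(s+b)$. As $s\ge p$ and $r\le1$, we obtain
\begin{equation}\label{eq:key}
|x-\xi|\ \ge\ (1-r)p+b-G.
\end{equation}
We also have
\begin{equation}\label{eq:gap}
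x-\xi=\frac{bx-y}{s'+b}.
\end{equation}
If $x>\xi$, then $bx>y$, so $f$ is strictly increasing and $s'=p$.

\emph{Case (a).} For each $j$, the number $T_j(\bL)-\alpha$ is an average of $x_j(\bL)$ and $c_jy_j(\bL)$, and both are at most $m_j(\bL)$. So $L_j\le\alpha+m_j(\bL)$, that is, $nL_j\le(n-1)\alpha+\sum_kL_k$. Also $\sum_kL_k=p+(n-1)m\le\alpha+nm$. Therefore
\begin{equation}\label{eq:max}
L_j\le\alpha+m\quad\text{for all }j.
\end{equation}

Suppose $x>\xi$. Then $bx>y=Gm\ge Gx$, so $b>G$. From $px\le(p+b)\xi$ and $\xi<p$ we get $x<p+b$. By \eqref{eq:gap},
\[
x-\xi\le\frac{(b-G)x}{p+b}<b-G,
\]
which contradicts \eqref{eq:key}.

Suppose $x<\xi$. As $\xi$ is a strict average of $x$ and $y/b$, we have $\xi<y/b\le m$, so $p<\alpha+m$. By \eqref{eq:max},
\[
m-x=\sum_{j\ne i}\Big(\frac1{n-1}-z_{ij}\Big)L_j\le(1-r)(\alpha+m).
\]
Thus $\alpha+x\ge r(\alpha+m)$. It follows that $\alpha+x>rp$, which is also clear when $r=0$. Hence $\xi-x=p-(\alpha+x)<(1-r)p$, again contradicting \eqref{eq:key}.

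So $x=\xi$, and \eqref{eq:key} forces $r=1$ and $b=G$. Then $z_{ij}=1/(n-1)$ for all $j\ne i$, and $T_i=\alpha+m_i$. Hence $L_i=\alpha+m_i(\bL)$ and $\Delta\le m_i(\bU)-m_i(\bL)$. The latter implies $U_j-L_j=\Delta$ for every $j$. The whole argument then applies to every $j$ and gives $L_j=\alpha+m_j(\bL)$. Summing over $j$ gives $n\alpha=0$, a contradiction.

\emph{Case (b).} Dividing $\alpha$, $\gamma$, the $b_j$, the bounds and the actions by $\alpha$ preserves both the rule and the hypothesis. So assume $\alpha=1$. From $\bL\le T(\bL)$ we get $\max_jL_j\le1+\frac34\max_jL_j$, so $1\le L_j\le4$ for all $j$. Together with $G\le3b/4$, this gives
\[
r\le x\le3,\qquad G\le y\le3b,\qquad b-G\ge b/4\ge G/3.
\]
By \eqref{eq:key}, $|x-\xi|\ge(p+b)/4>0$.

Suppose $x<\xi$. By \eqref{eq:gap}, $\xi-x\le b(3-x)/(p+b)$. Hence $4b(3-x)\ge(p+b)^2\ge4pb$, so $p\le3-x\le3-r$. But \eqref{eq:key} also gives $p-1-x>(1-r)p$, so $rp>1+x\ge1+r$. Together these imply $r(3-r)>1+r$, that is, $(r-1)^2<0$. This is impossible.

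Suppose $x>\xi$. Then $(p-1)(p+b)=px+y$, so $x-\xi=b-(b+y)/p$. Since $b+y\ge7G/3$, inequality \eqref{eq:key} gives $G-\frac{7G}{3p}\ge\frac p4$. Therefore
\[
p>\frac73\qquad\text{and}\qquad\frac G3\ge\frac{p^2}{4(3p-7)}.
\]
On the other hand $x-\xi\le4-p$, so \eqref{eq:key} gives $4-p\ge p/4+G/3$. Combining the last two bounds, $(16-5p)(3p-7)\ge p^2$, or
\[
16p^2-83p+112\le0.
\]
This is impossible, because the discriminant is $6889-7168<0$. \hfill$\blacksquare$

\end{document}
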